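\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
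\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The virtual homology of Quot schemes of curves in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The virtual homology of the Quot schemes of a coherent sheaf $V$ on a smooth projective curve is a cyclic module over the cohomological Hall algebra. Jindal and Lim found its relations and its Betti numbers for torsion quotients of a vector bundle. We treat quotients of every rank and degree, for every $V$ and in every genus. We decompose the Hall algebra into virtual homologies of sheaves of smaller type. This gives generators for the ideal of relations and a Kazhdan--Lusztig type recursion for the Betti numbers. We also prove that the ordinary homology of the Quot schemes, however singular they are, is a finitely generated module with a rational Poincar\'e series.
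\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $V$ be a coherent sheaf on a smooth connected complex projective curve $C$ of genus $g$. Jindal--Lim \cite{JL} constructed creation and annihilation actions of the cohomological Hall algebra (CoHA) of $C$ on the homology of the Quot schemes of $V$. They showed that the vacuum vector generates the \emph{virtual homology}, which is spanned by tautological classes capped with virtual fundamental classes. The aim of this paper is to determine the structure of this cyclic module.

For torsion quotients of a vector bundle, the Quot schemes are smooth and their virtual homology is their whole homology. In this case \cite{JL} proves that the relations are generated by multiples of the Euler classes of tautological bundles, and deduces a basis and the Poincar\'e series. That series goes back to Bifet \cite{Bi}, and other bases are due to Marian--Negu\c t \cite{MN} and Lim--Oprea \cite{LO}. For trivial bundles on $\mathbb P^1$ the Quot schemes are smooth in every rank, and their Betti numbers were computed by Str\o mme \cite{St} and Chen \cite{Ch}.

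In general, Quot schemes of positive rank quotients are singular and of excess dimension. Their virtual intersection numbers have been studied by localization \cite{MO} and by wall-crossing \cite{Ra}, but we know of no computation of their virtual homology. The method of \cite{JL} does not extend, because the spaces $\Hom(V,Q)$ no longer form a vector bundle over the stack of sheaves $Q$. We let $V$ vary instead, and study the direct image of the constant sheaf from the universal Quot scheme.

\subsection{Main results}

The type of a sheaf is the pair (rank, degree). We order $\BZ^2$ lexicographically, so that the types of sheaves are the elements $\alpha\geq0$. The Euler form is
$$\chi\big((r,d),(r',d')\big)=rd'-r'd+rr'(1-g).$$
Let $\Coh_\alpha$ be the stack of sheaves of type $\alpha$. The CoHA is $\BH=\bigoplus_{\alpha\geq 0}\BH_\alpha$ with $\BH_\alpha=H^*(\Coh_\alpha)$. Its product
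$$\star:\BH_\gamma^u\otimes\BH_\beta^v\rightarrow\BH_{\gamma+\beta}^{u+v-2\chi(\gamma,\beta)}$$
is given by pullback and pushforward through the stack of short exact sequences with subsheaf of type $\gamma$ and quotient of type $\beta$, see \cite{SS,JL}.

Let $V$ have type $\nu$ and rank $N$. The scheme $\Quot_\alpha(V)$ of quotients of type $\alpha$ has virtual dimension
$$n(\nu,\alpha):=\chi(\nu-\alpha,\alpha).$$
The CoHA acts on $\BV^\full=\bigoplus_\alpha H_*(\Quot_\alpha(V))$. The virtual homology is $\BV^\vir=\BH\star\vac$, and $x\star\vac=x\cap[\Quot_\alpha(V)]^\vir$ for $x\in\BH_\alpha$. We denote the left ideal of relations by
$$I=\bigoplus_\alpha I_\alpha:=\ker\big(\BH\twoheadrightarrow\BV^\vir\big).$$

\begin{introtheorem}[Sec. \ref{sec:invariance}]\label{thm:A}
For every coherent sheaf $V$, the space $I_\alpha$ is the radical of the form $(x,y)\mapsto\int_{[\Quot_\alpha(V)]^\vir}xy$ on $\BH_\alpha$, and it depends on $V$ only through $\nu$. Hence the virtual homology of $\Quot_\alpha(V)$ is identified with a ring
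$$A_\alpha(\nu):=\BH_\alpha/I_\alpha$$
which satisfies Poincar\'e duality in dimension $2n(\nu,\alpha)$. The space $\BV^\vir$ is irreducible under the creation and annihilation operators together.
\end{introtheorem}

We put $A_\alpha(\nu)=0$ for $\alpha<0$. For every $\alpha$ and $\nu$, fix a graded subspace $\widetilde A_\alpha(\nu)\subseteq\BH_\alpha$ which maps isomorphically onto $A_\alpha(\nu)$. Let $\tau(r,d)=(r,d-r(2g-2))$ be the effect on types of tensoring with the inverse of the canonical bundle. Set
$$\nu_\beta:=\nu-\beta-\tau\beta ,$$
and call $\beta$ \emph{dominant} if $\beta\geq0$ and $\nu_\beta\geq0$. A dominant type has rank at most $N/2$. The following is our main theorem.

\begin{introtheorem}[Sec. \ref{sec:kernel}]\label{thm:B}
Let $N>0$. There are graded subspaces $G_\beta(\nu)\subseteq\BH_\beta$, indexed by the dominant types, with the following properties.
\begin{enumerate}
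\item[1)] We have $G_0(\nu)=\BQ$. For $\beta\neq0$, the space $G_\beta(\nu)$ lies in the degrees $j$ with $j>n(\nu,\beta)$ and $j\geq2\chi(\nu,\beta)$.
\item[2)] For every $\alpha$ of rank less than $N$, the CoHA product is an isomorphism
$$\bigoplus_{\beta\ \mathrm{dominant}}\widetilde A_{\alpha-\beta}(\nu_\beta)\otimes G_\beta(\nu)\xrightarrow{\ \simeq\ }\BH_\alpha ,$$
and $I_\alpha$ is the image of the summands with $\beta\neq0$.
\end{enumerate}
\end{introtheorem}

\begin{remark}\label{rem:trivial}
The excluded types are trivial. A general sheaf of positive rank is torsion free, and a general torsion sheaf has finitely many quotients. So by Theorem \ref{thm:A}, for $\rk\alpha\geq N$ we have $A_\alpha(\nu)=\BQ$ if $\alpha=\nu$, or if $N=0$ and $0\leq\alpha\leq\nu$, and we have $A_\alpha(\nu)=0$ otherwise.
\end{remark}

For torsion $\alpha$, a decomposition of this shape is proved in \cite[Sec. 4]{JL}, with the ideal generated by the Euler class of $\Hom(V,-)$ in the role of $G_\beta(\nu)$. In positive rank we use the following substitute for multiplication by the Euler class. Let $\beta$ be dominant, and let $\iota:\BH_{\nu-\beta}\to\BH_\beta$ be the ring homomorphism which replaces the Chern character of the universal sheaf by $\nu$ minus the Chern character of the universal sheaf. Define
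$$\Eu_\beta:\BH_{\tau\beta}\rightarrow\BH_\beta,\qquad \Eu_\beta(y):=\iota\big(y\star1_{\nu_\beta}\big),$$
where $1_{\nu_\beta}\in H^0(\Coh_{\nu_\beta})$. This map raises degrees by $2\chi(\nu,\beta)$.

\begin{introtheorem}[Sec. \ref{sec:kernel}]\label{thm:C}
In ranks less than $N$, the left ideal $I$ is generated by the following subspaces of $\BH_\beta$, where $\beta\neq0$ is dominant:
\begin{enumerate}
\item[a)] the image of $\Eu_\beta$, if $\chi(\nu,\beta)>(g-1)\rk(\beta)^2$;
\item[b)] all classes of degree greater than $2n(\nu,\beta)$, if $\chi(\nu,\beta)\leq(g-1)\rk(\beta)^2$;
\item[c)] the spaces $I_\beta^j$ with $n(\nu,\beta)<j\leq2n(\nu,\beta)$, if $|\chi(\nu,\beta)|\leq(g-1)\rk(\beta)^2$.
\end{enumerate}
The relations in \textup{c)} span a finite dimensional space, which is zero for $g\leq1$.
\end{introtheorem}

By Theorem \ref{thm:A}, the relations in c) are the null spaces of finitely many matrices of virtual intersection numbers. For every $g\geq2$ there are cases in which they cannot be omitted, see Example \ref{ex:necessary}.

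Write $P(W)=\sum_j\dim(W^j)z^j$ for a graded vector space $W$. The series $P(\BH_\alpha)$ are known explicitly, see \eqref{eq:PH}.

\begin{introtheorem}[Sec. \ref{sec:poincare}]\label{thm:D}
For $\rk\alpha<N$ we have
$$P(\BH_\alpha)=\sum_{\beta\ \mathrm{dominant}}z^{-2\chi(\alpha-\beta,\beta)}\,P\big(A_{\alpha-\beta}(\nu_\beta)\big)\,P\big(G_\beta(\nu)\big).$$
Together with Poincar\'e duality, part \textup{1)} of Theorem \ref{thm:B} and Remark \ref{rem:trivial}, these equations determine all $P(A_\alpha(\nu))$ and $P(G_\beta(\nu))$. Each coefficient is obtained in finitely many steps.
\end{introtheorem}

The rings $A_\alpha(\nu)$ also control the ordinary homology.

\begin{introtheorem}[Sec. \ref{sec:full}]\label{thm:E}
Let $V$ be any coherent sheaf.
\begin{enumerate}
\item[1)] There are graded subspaces $M_\beta(V)\subseteq H_*(\Quot_\beta(V))$, almost all zero, such that for every $\alpha$ the creation action is an isomorphism
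$$\bigoplus_{\beta\ \mathrm{dominant}}\widetilde A_{\alpha-\beta}(\nu_\beta)\otimes M_\beta(V)\xrightarrow{\ \simeq\ }H_*(\Quot_\alpha(V)).$$
In particular $\BV^\full$ is a finitely generated $\BH$-module.
\item[2)] For $0\leq r\leq N$, both $\sum_dP(A_{(r,d)}(\nu))\,t^d$ and $\sum_dP\big(H_*(\Quot_{(r,d)}(V))\big)\,t^d$ become Laurent polynomials after multiplication by
$$D_{N,r}(t):=\prod_{i=0}^{N-r-1}(1-z^{2i}t)(1-z^{2(N-i)}t).$$
\end{enumerate}
\end{introtheorem}

\begin{remark}
In positive rank our answer for the Betti numbers is a recursion. We do not obtain a product formula or a distinguished monomial basis, as \cite{JL} does for torsion quotients. Our curves are also always projective.
\end{remark}

\begin{remark}
The complexes $K_\alpha$ used in the proofs are geometric Eisenstein series in the sense of Laumon \cite{La}. Their simple summands and singular supports are studied in \cite{Sch,Hen,EHC}, and the Lagrangians $\Lambda_\beta$ below come from components of the global nilpotent cone, which were described by Bozec \cite{Bo}. What we need is the multiplicity of each summand, and Theorem \ref{thm:decomposition} identifies it with a virtual homology group. Viewing multiplicity spaces as simple modules over a convolution algebra is Ginzburg's method \cite[Ch. 8]{CG}. Our model is Nakajima's work on quivers, where the multiplicity of the constant sheaf in a family of quiver Grassmannians yields simple modules \cite{Na2} whose characters obey a Kazhdan--Lusztig algorithm \cite{Na1}. For a shuffle algebra approach to such modules, see \cite{Ne}. Nakajima uses a Fourier transform on a vector space of representations. The stack $\Coh_\nu$ has no such linear structure, and we use vanishing cycles.
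\end{remark}

\subsection{Notation and convention}

All (co)homology has coefficients in $\BQ$, and $\omega$ is the canonical bundle of $C$. Serre duality reads $\chi(\tau\beta,\gamma)=-\chi(\gamma,\beta)$. Tautological classes are polynomials in the K\"unneth components of the Chern characters of universal sheaves.

We use Heinloth's theorem \cite{He} throughout. It says that $\BH_\alpha$ consists of tautological classes, that for $\rk\alpha>0$ it is the free supercommutative algebra on the K\"unneth components of positive degree, and that $\BH_{(0,d)}$ is the $d$-th symmetric power of $H^*(C\times\mathrm B\mathbb G_m)$. Thus, with $\zeta(t)=(1+zt)^{2g}/\big((1-t)(1-z^2t)\big)$,
\begin{equation}\label{eq:PH}
\sum_{d\geq0}P(\BH_{(0,d)})t^d=\prod_{i\geq0}\zeta(z^{2i}t),\qquad
P(\BH_\alpha)=\frac{(1+z)^{2g}}{1-z^2}\prod_{i\geq1}\zeta(z^{2i})\quad\text{if }\rk\alpha>0 .
\end{equation}

\section{Virtual homology and the intersection form}

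In this section we set up the universal Quot scheme and prove Theorem \ref{thm:A}. We fix a type $\nu\geq0$.

\subsection{Universal Quot schemes}

For $0\leq\alpha\leq\nu$, let $\CY_\alpha$ be the stack of exact sequences
$$0\rightarrow S\rightarrow V\rightarrow Q\rightarrow0$$
with $V$ of type $\nu$ and $Q$ of type $\alpha$. It is a vector bundle stack over $\Coh_{\nu-\alpha}\times\Coh_\alpha$. So it is smooth and connected, and
$$\BT_\alpha:=H^*(\CY_\alpha)=\BH_{\nu-\alpha}\otimes\BH_\alpha .$$
The projection $p:\CY_\alpha\to\Coh_\nu$ is proper, and $\dim\CY_\alpha-\dim\Coh_\nu=n(\nu,\alpha)$. The cokernel of $dp$ at a point is $\Ext^1(S,Q)$. The derived fiber of $p$ over $V$ is the derived Quot scheme, so $[\Quot_\alpha(V)]^\vir$ is the refined pullback of $[\CY_\alpha]$.

Fix a very ample line bundle $\CO(1)$ on $C$. The stack $\Coh_\nu$ is the increasing union of the open substacks $U_m$ on which $V(m)$ is globally generated and $H^1(V(m))=0$. Let $B=B_m$ parametrize $V\in U_m$ together with a basis of $H^0(V(m))$. This is a smooth connected quasi-projective variety. It is a torsor over $U_m$ under a general linear group, and it is open in a vector bundle over $U_m$. We write $Y_\alpha=\CY_\alpha\times_{\Coh_\nu}B$. This is a smooth variety, projective over $B$.

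\subsection{Pure classes}

For a variety or a finite type quotient stack $X$, the group $H_k^\BM(X)$ has weights at least $-k$ \cite{D1}. We call the classes of weight $-k$ \emph{pure}. For smooth $X$ they are Poincar\'e dual to the groups $W_jH^j(X)$. Purity is preserved by proper pushforward, by refined pullback along morphisms of smooth varieties, and by cap product with tautological classes. The localization sequence shows that pure classes extend from open subsets. It also gives the following principle.
\begin{enumerate}
\item[(P)] Let $X=X_0\supseteq X_1\supseteq\dots\supseteq X_l=\emptyset$ be closed subsets. Suppose that for each $i$ we have pure classes on $X_i$ whose restrictions span the pure classes of $X_i\setminus X_{i+1}$. Then together they span the pure classes of $X$.
\end{enumerate}

\begin{lemma}\label{lem:extend}
Let $\CM$ be a smooth stack over $\Coh_\nu$ whose base change to each $B_m$ is a variety. Then every class in $W_jH^j(\CM\times_{\Coh_\nu}B)$ is pulled back from $\CM$.
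\end{lemma}

\begin{proof}
The variety is open in a vector bundle over $\CM|_{U_m}$, so the class comes from $W_jH^j(\CM|_{U_m})$. Extend it successively over $U_{m+1},U_{m+2},\dots$, and use that $H^j(\CM)$ surjects onto $\varprojlim H^j(\CM|_{U_k})$.
\end{proof}

\subsection{Deformation invariance}\label{sec:invariance}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume $0\leq\alpha\leq\nu$. Let $B^\circ\subseteq B$ be a dense open subset over which $p$ is smooth, and let $b\in B^\circ$. The virtual class of $p^{-1}(b)$ is its fundamental class. By the global invariant cycle theorem \cite{D1}, the monodromy invariants in $H^j(p^{-1}(b))$ are the image of $W_jH^j(Y_\alpha)$. By Lemma \ref{lem:extend} they are the image of $\BT_\alpha$, which equals the image of $\BH_\alpha$ since $\ch(S)=\nu-\ch(Q)$ on the fiber. The monodromy representation is semisimple \cite{D1} and preserves the Poincar\'e pairing. So the pairing is nondegenerate on the invariants. This proves that $I_\alpha$ is the radical for $b\in B^\circ$, and that
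\begin{equation}\label{eq:invariants}
\BH_\alpha/I_\alpha\simeq H^*(p^{-1}(b))^{\pi_1(B^\circ,b)} .
\end{equation}

Now let $b_0\in B$ be arbitrary. Choose an open neighborhood $O\subseteq Y_\alpha$ of $p^{-1}(b_0)$ which retracts onto it, and a ball $\Delta\ni b_0$ with $p^{-1}(\Delta)\subseteq O$. For $b\in\Delta$, the image of $[p^{-1}(b)]^\vir$ in $H_*(O)$ is Poincar\'e dual to the pullback of the generator of $H_c^{2\dim B}(\Delta)$. So it does not depend on $b$. Therefore the intersection form is constant on $B$. If $x$ is in its radical, then taking $b\in\Delta\cap B^\circ$ shows that $x\cap[p^{-1}(b_0)]^\vir$ vanishes in $H_*(O)$, and hence in $H_*(p^{-1}(b_0))$. Thus the radical lies in $I_\alpha$ for $b_0$ as well, and the other inclusion is clear. As $m$ is arbitrary, this covers all $V$.

Finally, let $0\neq w\in\BV^\vir$, and let $x\star\vac$ be its nonzero component of largest type $\alpha$. By its definition in \cite[Sec. 2.3]{JL}, the annihilation operator of a homogeneous $y\in\BH_\alpha$ sends $w$ to $\pm\big(\int_{[\Quot_\alpha(V)]^\vir}yx\big)\vac$. This is nonzero for some $y$, and $\vac$ generates $\BV^\vir$.
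\end{proof}

\section{Hall operators on perverse sheaves}

In this section we lift the creation and annihilation operators to complexes on $\Coh_\nu$. We then show that each multiplicity space is generated by one vector.

\subsection{Multiplicity spaces}

Let $K_\alpha:=\mathrm Rp_*\BQ_{\CY_\alpha}[\dim\CY_\alpha]$. The ring $\BT_\alpha$ acts on $K_\alpha$ by cup product. For $\beta\leq\alpha$, let $\CF_{\beta,\alpha}$ be the stack of flags $S\subseteq S'\subseteq V$ with $V/S$ of type $\alpha$ and $V/S'$ of type $\beta$, and let $F_{\beta,\alpha}$ be its base change to $B$. The stack is smooth. It is proper over $\CY_\beta$ and over $\CY_\alpha$, of virtual relative dimensions $\chi(\nu-\alpha,\alpha-\beta)$ and $\chi(\alpha-\beta,\beta)$. By Serre duality,
\begin{equation}\label{eq:dim}
2\dim F_{\beta,\alpha}=\dim Y_\alpha+\dim Y_\beta+n',\qquad n':=n(\nu_\beta,\alpha-\beta).
\end{equation}
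So pullback followed by pushforward defines morphisms
$$e:K_\beta\rightarrow K_\alpha[-n'],\qquad f:K_\alpha\rightarrow K_\beta[-n'].$$
For $x\in\BH_{\alpha-\beta}$, we define $e_x$ and $f_x$ by inserting the cup product with $x$, evaluated on $S'/S$.

By the decomposition theorem \cite{BBD,BL}, the restriction of $K_\alpha$ to $U_m$ is a finite direct sum of shifted simple perverse sheaves.

\begin{definition}
For a simple perverse sheaf $\CP$ on $\Coh_\nu$, put
$$L_\alpha(\CP):=\bigoplus_j\Hom(\CP,\pH^jK_\alpha).$$
We say that $\CP$ \emph{occurs in type $\alpha$} if this space is nonzero. A \emph{constituent} is a simple perverse sheaf which occurs in some type.
\end{definition}

Shifted pullback from $U_m$ to $B$ is fully faithful on perverse sheaves and preserves simple objects. Hence $L_\alpha(\CP)$ can be computed on $B$ once $U_m$ meets the support of $\CP$. We use the same letters for these pullbacks. Over $B$ we have
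$$\Hom(K_\alpha,K_{\alpha'}[k])=H^\BM_{\dim Y_\alpha+\dim Y_{\alpha'}-k}(Y_\alpha\times_BY_{\alpha'}),$$
and composition corresponds to convolution \cite[Sec. 8.6]{CG}. We call a morphism pure if its class is pure.

\begin{lemma}\label{lem:pure}
Over $B$, every collection of morphisms $\pH^jK_\alpha\to\pH^{j+k}K_{\alpha'}$, $j\in\BZ$, is induced by a pure morphism $K_\alpha\to K_{\alpha'}[k]$.
\end{lemma}

\begin{proof}
By Saito's decomposition theorem \cite{Sa}, $K_\alpha$ is the direct sum of its shifted cohomology objects in the derived category of mixed Hodge modules, and $\pH^jK_\alpha$ is pure of weight $\dim Y_\alpha+j$. So
$$\Hom(K_\alpha,K_{\alpha'}[k])\rightarrow\bigoplus_j\Hom(\pH^jK_\alpha,\pH^{j+k}K_{\alpha'})$$
is a surjection of mixed Hodge structures. After decomposing by supports, the target is a sum of spaces of flat sections of polarizable variations of Hodge structure. It is therefore pure of weight $k+\dim Y_{\alpha'}-\dim Y_\alpha$. In the source, the subspace of this weight consists of the pure morphisms. It surjects onto the target by strictness.
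\end{proof}

\subsection{Two spanning results}

\begin{lemma}\label{lem:span}
Over $B$, every pure morphism $K_\alpha\to K_{\alpha'}[k]$ can be written in each of the following ways, with $\xi\in\BT_\alpha$, $\xi'\in\BT_{\alpha'}$ and $\xi''\in\BT_\beta$:
\begin{enumerate}
\item[(i)] as a finite sum of compositions $\xi'e\,\xi''f\,\xi$ through complexes $K_\beta$ with $\beta\leq\min(\alpha,\alpha')$;
\item[(ii)] as a finite sum of compositions $\xi'f\,\xi''e\,\xi$ through complexes $K_\beta$ with $\beta\geq\max(\alpha,\alpha')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variety $X=Y_\alpha\times_BY_{\alpha'}$ parametrizes pairs $S,S'\subseteq V$. Let $X_\beta$ be the locus where $V/(S+S')$ has type $\beta$. Finitely many of these loci are nonempty. The unions $X_{\geq\beta}$ are closed, by semicontinuity of the Hilbert polynomial.

The composition $ef$ through $K_\beta$ is the pushforward of the refined intersection class on
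$$W=F_{\beta,\alpha}\times_{Y_\beta}F_{\beta,\alpha'}=\{S,S'\subseteq S''\subseteq V\}.$$
The proper map $W\to X$ has image in $X_{\geq\beta}$. The preimage of $X_\beta$ is the open subset $W^\circ$ where $S+S'=S''$, and $W^\circ\to X_\beta$ is a proper bijection.

The scheme $W^\circ$ is the base change to $B$ of the stack $\CM$ of flags $T\subseteq S''\subseteq V$ with a decomposition $S''/T=E_1\oplus E_2$; here $T=S\cap S'$. Let $\gamma_0,\gamma_1,\gamma_2$ be the types of $T,E_1,E_2$. Then $\CM$ is an iterated vector bundle stack over $\Coh_{\gamma_0}\times\Coh_{\gamma_1}\times\Coh_{\gamma_2}\times\Coh_\beta$. So it is smooth, and
$$\dim\CM-\dim\CY_\beta=\chi(\gamma_0+\gamma_2,\gamma_1)+\chi(\gamma_0+\gamma_1,\gamma_2).$$
This is the expected dimension, so the refined class restricts to $[W^\circ]$. Moreover $H^*(\CM)$ is generated by the tautological classes of $S,S',S''$ and $V$. By Lemma \ref{lem:extend}, the classes of the morphisms $\xi'e\,\xi''f\,\xi$ restrict to a spanning set of the pure classes of $X_\beta$. Now (i) follows from (P).

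For (ii) we use the same strata, on which $V/(S\cap S')$ has type $\alpha+\alpha'-\beta$. We replace $W$ by the variety of triples $T\subseteq S,S'$ with $V/T$ of this type. It maps into $X_{\geq\beta}$, and the preimage of $X_\beta$ is again $W^\circ$. The dimension is again the expected one, as $\dim\CM-\dim\CY_{\alpha+\alpha'-\beta}=\chi(\gamma_1,\gamma_2+\beta)+\chi(\gamma_2,\gamma_1+\beta)$. The rest of the argument is unchanged.
\end{proof}

Put $\mu=2-2g-m\deg\CO(1)$. Let $Q$ be a quotient of a sheaf in $U_m$, and let $E$ be a vector bundle whose Harder--Narasimhan slopes are all less than $\mu$. Then
\begin{equation}\label{eq:vanishing}
\Ext^1(E,Q)=\Hom(Q,E\otimes\omega)^\vee=0,
\end{equation}
because $Q(m)$ is globally generated and $E\otimes\omega(m)$ has no sections.

\begin{lemma}\label{lem:large}
Suppose that $\nu-\alpha$ has positive rank and slope less than $\mu$. Then every constituent which is nonzero on $B$ and occurs in type $\alpha$ also occurs in a type of larger rank.
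\end{lemma}

\begin{proof}
For a point $S\subseteq V$ of $Y_\alpha$, the Harder--Narasimhan filtration shows that a unique subsheaf $S^+\subseteq S$ maximizes the pair $w=(\deg-\mu\rk,\ \rk)$ lexicographically. The quotient $S/S^+$ is a vector bundle with all slopes less than $\mu$, and it is nonzero by assumption. So the type $\alpha^+$ of $V/S^+$ has larger rank than $\alpha$. It takes finitely many values, since $\deg S^+\geq\mu\rk S^+$ and the degrees of subsheaves are bounded above on $B$.

Stratify $Y_\alpha$ by $\alpha^+$ and order the strata by $w(S^+)$. The proper map $F_{\alpha,\alpha^+}\to Y_\alpha$ is bijective over the stratum of $\alpha^+$, and the rest of its image lies in strata with larger $w$. Hence the union of all strata from any given one upwards is closed, and the preimage $F^\circ\subseteq F_{\alpha,\alpha^+}$ of the stratum of $\alpha^+$ is open.

Let $U\subseteq\Coh_{\alpha^+-\alpha}$ be the finite type open substack of bundles with all slopes less than $\mu$. By \eqref{eq:vanishing}, $F^\circ$ is open in the vector bundle over $U\times Y_{\alpha^+}$ with fibers $\Hom(E,V/S^+)$. So $Y_\alpha\times_BF^\circ$ is open in a vector bundle over $U\times(Y_\alpha\times_BY_{\alpha^+})$. Its pure classes are therefore spanned by the pullbacks of pure classes $c$ on $Y_\alpha\times_BY_{\alpha^+}$, capped with classes $x\in\BH_{\alpha^+-\alpha}$. These are the restrictions of the classes which represent $f_x\circ c$. Apply (P) to $Y_\alpha\times_BY_\alpha$, stratified by the second factor. It shows that the identity of $K_\alpha$ is a sum of morphisms which factor through shifts of the complexes $K_{\alpha^+}$.
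\end{proof}

\subsection{Minimal and maximal types}

\begin{proposition}\label{prop:lowest}
Let $\CP$ be a constituent.
\begin{enumerate}
\item[(i)] The set of types in which $\CP$ occurs has a minimum and a maximum. Each of the two determines $\CP$.
\item[(ii)] If $\beta$ is the minimum, then $L_\beta(\CP)=\BQ v$ is one dimensional. For $\alpha\geq\beta$, define $\lambda:\BT_\alpha\to\BQ$ by $f\xi e(v)=\lambda(\xi)v$. Then $\xi\mapsto\xi e(v)$ is a surjection $\BT_\alpha\to L_\alpha(\CP)$, and its kernel is the radical of the form $(\xi',\xi)\mapsto\lambda(\xi'\xi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $m$ so that $\CP$ is nonzero on $B$. A sheaf in the support of $\CP$ has a quotient of each type in which $\CP$ occurs. So the degrees of these types are bounded below, and a minimum exists. Among the types of the largest rank that occurs, the degrees are bounded above. This follows from $\alpha\leq\nu$ if that rank is $N$, and from Lemma \ref{lem:large} otherwise. So a maximum exists.

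Let $\mathcal N\subseteq\bigoplus_j\pH^jK_\beta$ be the sum of the isotypic components of all constituents with minimal type $\beta$. By Lemma \ref{lem:pure}, every degree zero endomorphism of $\mathcal N$ over $B$ comes from a pure morphism. Expand this morphism as in Lemma \ref{lem:span}(i). The terms which pass through a type smaller than $\beta$ act by zero on $\mathcal N$. The other terms add up to an element of $\BT_\beta^0=\BQ$. As this holds for all large $m$, the object $\mathcal N$ is a single simple perverse sheaf with endomorphism ring $\BQ$. So $\beta$ determines $\CP$, and $\dim L_\beta(\CP)=1$. The same argument with Lemma \ref{lem:span}(ii) applies to the maximum.

Let $u\in L_\alpha(\CP)$ be homogeneous and nonzero. By Lemma \ref{lem:pure}, one pure morphism sends $v$ to $u$ and another sends $u$ to $v$. When we expand them as in Lemma \ref{lem:span}(i), only the terms through $K_\beta$ contribute. So $u\in\BT_\alpha\,e(v)$, and $f\xi'u\neq0$ for some $\xi'\in\BT_\alpha$. This proves (ii).
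\end{proof}

\section{Vanishing cycles and multiplicities}

In this section we compute the form $\lambda$ of Proposition \ref{prop:lowest}. We do so by realizing Quot schemes of a sheaf of type $\nu_\beta$ as critical loci in the varieties $Y_\alpha$.

\subsection{Square-zero Higgs fields}

The tangent space of $B$ at $V$ surjects onto $\Ext^1(V,V)$. By Serre duality, the Higgs fields $\theta:V\to V\otimes\omega$ therefore form a closed subscheme of $T^*B$. At a point of $Y_\alpha$, the covectors killed by $dp^*$ are the Higgs fields which factor as
\begin{equation}\label{eq:factor}
V\rightarrow Q\rightarrow S\otimes\omega\rightarrow V\otimes\omega .
\end{equation}
The same holds for families over any base, because the cokernel of $dp$ is the relative $\Ext^1(S,Q)$, which commutes with base change.

Fix a dominant type $\beta$. Let $\Lambda_\beta\subseteq T^*B$ be the locally closed subscheme of Higgs fields with $\theta^2=0$ whose cokernel is flat of type $\tau^{-1}\nu-\beta$. Put $V_2=\ker\theta$ and $V_1=\mathrm{im}(\theta)\otimes\omega^{-1}$. Then $\Lambda_\beta$ is the base change to $B$ of the stack of flags
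$$V_1\subseteq V_2\subseteq V\quad\text{with an isomorphism}\quad V/V_2\simeq V_1\otimes\omega ,$$
where $V/V_2$ has type $\beta$. The sheaf $V':=V_2/V_1$ has type $\nu_\beta$. This stack is an iterated vector bundle stack over $\Coh_\beta\times\Coh_{\nu_\beta}$, of dimension
$$-\chi(\beta,\beta)-\chi(\nu_\beta,\nu_\beta)-\chi(\nu_\beta,\tau\beta)-\chi(\beta,\nu_\beta+\tau\beta)=-\chi(\nu,\nu)=\dim\Coh_\nu .$$
So for large $m$, the scheme $\Lambda_\beta$ is nonempty and smooth of dimension $\dim B$. Its projection to $B$ factors through $Y_\beta$ by means of $V_2$, and $dp^*\theta=0$ there. Hence the Liouville form vanishes on $\Lambda_\beta$, and $\Lambda_\beta$ is Lagrangian.

The map $\Lambda_\beta\to\Coh_{\nu_\beta}$ is smooth. By generic smoothness of the countably many universal Quot schemes over $\Coh_{\nu_\beta}$, a very general point $(b,\theta)\in\Lambda_\beta$ satisfies
\begin{equation}\label{eq:unobstructed}
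\Ext^1(T,V'/T)=0\quad\text{for all subsheaves }T\subseteq V'.
\end{equation}
Fix such a point. Choose a holomorphic function $\varphi$ near $b$ with $\varphi(b)=0$ and $d\varphi(b)=\theta$, such that the graph of $d\varphi$ is transverse to $\Lambda_\beta$ at $(b,\theta)$. A general choice of the Hessian achieves this.

\begin{lemma}\label{lem:morse}
Over a sufficiently small neighborhood of $b$, the function $\varphi\circ p$ on $Y_\alpha$ is Morse--Bott, and its critical locus is
$$Z_\alpha:=\{S\in p^{-1}(b)\mid V_1\subseteq S\subseteq V_2\}\simeq\Quot_{\alpha-\beta}(V').$$
\end{lemma}

\begin{proof}
By \eqref{eq:factor}, $Z_\alpha$ is the set of critical points in $p^{-1}(b)$. By \eqref{eq:unobstructed}, it is smooth of dimension $n'=n(\nu_\beta,\alpha-\beta)$. Since $p$ is proper, it suffices to show that every vector in the kernel of the Hessian at $S\in Z_\alpha$ is tangent to $Z_\alpha$.

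Such a vector is a family $0\to S_\epsilon\to V_\epsilon\to Q_\epsilon\to0$ over $\BC[\epsilon]/(\epsilon^2)$ along which $d\varphi$ is a Higgs field $\theta_\epsilon$ induced by a map $Q_\epsilon\to S_\epsilon\otimes\omega$. Modulo $\epsilon$, this map has kernel $V_2/S$ and cokernel $(S/V_1)\otimes\omega$. By the snake lemma, the obstruction to flatness of its cokernel is a connecting homomorphism in
$$\Hom\big(V_2/S,(S/V_1)\otimes\omega\big)=\Ext^1(S/V_1,V_2/S)^\vee=0 .$$
So its cokernel is flat. The cokernel of $\theta_\epsilon$ is an extension of $Q_\epsilon\otimes\omega$ by this sheaf, and is flat as well. Also $\theta_\epsilon^2=0$. Thus $\theta_\epsilon$ is tangent both to $\Lambda_\beta$ and to the graph of $d\varphi$. By transversality, the family maps to the reduced point $b$ and $\theta_\epsilon$ is constant. Then $S_\epsilon$ lies between the constant families $V_1$ and $V_2$, as required.
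\end{proof}

\subsection{Computation of the form}

For a complex $K$ on $B$, let $\Phi^*(K)$ be the cohomology of the stalk at $b$ of $\mathrm R\Gamma_{\{\mathrm{Re}\,\varphi\geq0\}}K$. This is the stalk of the vanishing cycle functor, which is exact for the perverse $t$-structure and commutes with proper direct images \cite[Ch. VIII, X]{KS}. By Lemma \ref{lem:morse}, the vanishing cycles of $K_\alpha$ near $b$ are supported at $b$. So $\Phi^*(\CP)$ is concentrated in degree zero for every constituent $\CP$, and $\Phi^j(K_\alpha)=\Phi^0(\pH^jK_\alpha)$ functorially.

Concretely, $\Phi^j(K_\alpha)$ is the limit over small balls $\Delta\ni b$ of
$$H^{j+\dim Y_\alpha}\big(p^{-1}\Delta,\ p^{-1}(\Delta\cap\{\mathrm{Re}\,\varphi<0\})\big).$$
The Morse--Bott lemma and the Thom isomorphism give a $\BT_\alpha$-linear identification
\begin{equation}\label{eq:thom}
\Phi^j(K_\alpha)=H^{j+n'}(Z_\alpha,\mathfrak o),
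\end{equation}
where $\mathfrak o$ is the orientation local system of the negative normal bundle. For $\alpha=\beta$ the critical locus is the single point $y_0=[V_2]$, so $\Phi^*(K_\beta)=\BQ$ in degree zero.

\begin{proposition}\label{prop:form}
Let $\alpha\geq\beta$ and $\xi\in\BT_\alpha^{2n'}$. Then $f\xi e$ acts on $\Phi^0(K_\beta)$ by $\pm\int_{Z_\alpha}\xi$, with a sign independent of $\xi$.
\end{proposition}

\begin{proof}
Let $c=\dim Y_\alpha-n'$. For $y\in Z_\alpha$, choose holomorphic coordinates centered at $y$ in which $\varphi\circ p=u_1^2+\dots+u_c^2$. Let $R_y$ be a small oriented disc on which $u_1,\dots,u_c$ are real and the other coordinates vanish. Let $iR_y$ be its image under multiplication by $i$, with the transported orientation. Away from $y$, the function is positive on $R_y$ and negative on $iR_y$. Define $R_0$ and $iR_0$ in $Y_\beta$ in the same way at $y_0$.

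The orientation of $iR_y$ trivializes $\mathfrak o$ at $y$. Under \eqref{eq:thom}, the value at $y$ of a section of $\mathfrak o$ is its pairing with the relative cycle $iR_y$. The Poincar\'e dual $[R_y]$ is the class of the point $y$ in $H^{2n'}(Z_\alpha,\mathfrak o)$, and $[R_0]$ spans $\Phi^0(K_\beta)$. Here and below we ignore signs which depend only on dimensions. The morphisms $e$ and $f$ are given by the complex submanifold $F=F_{\beta,\alpha}$ of $Y_\beta\times Y_\alpha$. So the section $e[R_0]\in H^0(Z_\alpha,\mathfrak o)$ has value $\varepsilon(y)$ at $y$, and $f[R_y]=\varepsilon'(y)[R_0]$, where
$$\varepsilon(y)=F\cdot(R_0\times iR_y),\qquad\varepsilon'(y)=F\cdot(iR_0\times R_y)$$
are intersection numbers. The dimensions are complementary by \eqref{eq:dim}.

The pullbacks of $\varphi$ from the two factors agree on $F$. One is nonnegative on $R_0$ and the other is nonpositive on $iR_y$. So $F$ meets $R_0\times iR_y$ exactly at $(y_0,y)$. Both functions are critical at this point, so their Hessians agree on the tangent space of $F$. The same comparison of signs shows that this tangent space meets that of $R_0\times iR_y$ in zero. Hence the intersection is transverse and $\varepsilon(y)=\pm1$.

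Multiplication by $i$ on the tangent space of $Y_\beta\times Y_\alpha$ preserves its orientation and the oriented tangent space of $F$. It carries $R_0\times iR_y$ to $iR_0\times(-R_y)$. Therefore $\varepsilon'(y)=(-1)^c\varepsilon(y)$. Choose one point $y_k$ in each connected component $Z_k$ of $Z_\alpha$. Then
$$f\xi e[R_0]=\sum_k\varepsilon(y_k)\varepsilon'(y_k)\Big(\int_{Z_k}\xi\Big)[R_0]=(-1)^c\Big(\int_{Z_\alpha}\xi\Big)[R_0].$$
\end{proof}

\subsection{Decomposition of the direct image}

\begin{theorem}\label{thm:decomposition}
For each dominant $\beta$ there is a constituent $\CP_\beta$ with minimal type $\beta$ and maximal type $\nu-\tau\beta$, and there are no other constituents. There are morphisms $i_\beta:\CP_\beta\to K_\beta$, which factor through $f:K_{\nu-\tau\beta}\to K_\beta$, such that for every $\alpha$ the morphisms $e_x\circ i_\beta$ give an isomorphism on $\Coh_\nu$
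\begin{equation}\label{eq:decomposition}
\bigoplus_{\beta\ \mathrm{dominant}}\widetilde A_{\alpha-\beta}(\nu_\beta)\otimes\CP_\beta\,[n(\nu_\beta,\alpha-\beta)]\xrightarrow{\ \simeq\ }K_\alpha .
\end{equation}
Only finitely many $\CP_\beta$ are nonzero on each $U_m$.
\end{theorem}

\begin{proof}
Let $\beta$ be dominant, and let $\Phi$ be as above. Since $\Phi^*(K_\beta)=\BQ$, some simple summand $\CP_\beta$ of $\pH^0K_\beta$ has $\Phi^0(\CP_\beta)=\BQ$. The locus $Z_\alpha$ is empty unless $\beta\leq\alpha\leq\nu-\tau\beta$. So $\CP_\beta$ can occur only in this range, and its minimal type is $\beta$. Let $v$ span $L_\beta(\CP_\beta)$.

An endomorphism of $K_\beta$ acts by the same scalar on $v$ and on $\Phi^0(K_\beta)$. So Proposition \ref{prop:form} gives $\lambda(\xi)=\pm\int_{Z_\alpha}\xi$ in degree $2n'$, and both sides vanish in other degrees. The image of $\BT_\alpha$ in $H^*(Z_\alpha)$ is the tautological ring of $\Quot_{\alpha-\beta}(V')$. By \eqref{eq:unobstructed} and Theorem \ref{thm:A}, this ring is $A_{\alpha-\beta}(\nu_\beta)$ and its pairing is perfect. Proposition \ref{prop:lowest} now yields an isomorphism
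\begin{equation}\label{eq:L}
L_\alpha(\CP_\beta)\simeq A_{\alpha-\beta}(\nu_\beta),\qquad\xi e(v)\mapsto\xi|_{Z_\alpha}.
\end{equation}
This sends $e_x(v)$ to the class of $x$. Indeed $\ch(S'/S)=\ch(V/S)-\ch(V/S')$ on $\CF_{\beta,\alpha}$, and the tautological classes of $V/S'$ of positive degree kill $v$. For $\alpha=\nu-\tau\beta$ the locus $Z_\alpha$ is a point and $n'=0$, so $fe(v)=\pm v$. In particular this is the maximal type of $\CP_\beta$.

Now let $\CP$ be any constituent, with minimal type $\beta$ and maximal type $\alpha$. If $\beta$ is dominant, then $\CP=\CP_\beta$ by Proposition \ref{prop:lowest}. Otherwise $\alpha+\tau\alpha\geq\beta+\tau\beta>\nu$, since $\tau$ preserves the order. Put $\beta'=\tau^{-1}(\nu-\alpha)$. Then $0\leq\beta'<\alpha$ and $\nu_{\beta'}=\alpha-\beta'>0$, so $\beta'$ is dominant. As $\CP_{\beta'}$ has maximal type $\alpha$, we get $\CP=\CP_{\beta'}$. So the list of constituents is complete.

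A sheaf in the support of $\CP_\beta$ has a quotient of type $\beta$ and a subsheaf of type $\tau\beta$. On $U_m$ this bounds $\deg\beta$ from both sides, which proves the last assertion.

Over $U_m$, the morphisms $\CP_\beta\to K_\beta$ which induce $v$ form a finite dimensional affine space. It is nonempty by the decomposition theorem. By the Mittag-Leffler argument there is a system of such morphisms compatible for all $m$, and it lifts to a morphism $i'$ on $\Coh_\nu$. Set $i_\beta=\pm fe\,i'$, passing through $K_{\nu-\tau\beta}$, with the sign chosen so that $i_\beta$ still induces $v$. This defines the morphism \eqref{eq:decomposition}. By \eqref{eq:L} and the list of constituents, it is an isomorphism on all perverse cohomology sheaves over each $U_m$. Hence it is an isomorphism.
\end{proof}

\section{Structure of the CoHA-modules}

In this section we deduce the remaining theorems from \eqref{eq:decomposition}. Its global cohomology describes the CoHA, and its costalks describe the homology of Quot schemes.

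\subsection{The ideal of relations}\label{sec:kernel}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\rk\alpha<N$. Both $\BH_\nu$ and $\BH_{\nu-\alpha}$ are free on their K\"unneth components, and $\ch(V)=\ch(S)+\ch(Q)$. Hence $\BT_\alpha=\BH_\nu\otimes\BH_\alpha$. The morphism $\CF_{\beta,\alpha}\to\CY_\alpha$ is a smooth base change of the proper map which defines the CoHA product. So $e_x:\BT_\beta\to\BT_\alpha$ is the $\BH_\nu$-linear extension of $y\mapsto x\star y$.

Take the cohomology of \eqref{eq:decomposition}. The sum is locally finite and $\BT_\alpha$ is finite dimensional in each degree, so we get a direct sum decomposition of the $\BH_\nu$-module $\BT_\alpha$. Reduce it modulo $\BH_\nu^{>0}$ and put
$$G_\beta(\nu):=H^*(\Coh_\nu,\CP_\beta)\otimes_{\BH_\nu}\BQ .$$
The case $\alpha=\beta$ shows that $i_\beta$ embeds this space in $\BH_\beta$, and we give it the induced grading. The general case is the isomorphism in part 2).

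We have $\CP_0=K_0$, the constant perverse sheaf, so $G_0(\nu)=\BQ$. Let $\beta\neq0$. The degree $n(\nu,\beta)+k$ part of $G_\beta(\nu)$ is a quotient of $\Hom(\CP_0,\CP_\beta[k])$. This group vanishes for $k\leq0$, because the two perverse sheaves are simple and distinct. This proves the first bound in part 1).

The $\BH_\nu$-module $\BT_{\nu-\tau\beta}$ is generated by the classes $y\in\BH_{\tau\beta}$ of the subsheaf. By base change, $f$ sends $y$ to $y\star1_{\nu_\beta}\in\BH_{\nu-\beta}\subseteq\BT_\beta$. Modulo $\BH_\nu^{>0}$ this is $\Eu_\beta(y)$. Since $i_\beta$ factors through $f$, we obtain
\begin{equation}\label{eq:GinEu}
G_\beta(\nu)\subseteq\mathrm{im}(\Eu_\beta).
\end{equation}
The map $\Eu_\beta$ has degree $-2\chi(\tau\beta,\nu_\beta)=2\chi(\nu,\beta)$. This proves the second bound.

By \eqref{eq:invariants}, $I_\alpha$ is the kernel of restriction to a general fiber of $p$. This restriction is the map from the global cohomology of $K_\alpha$ to its general stalk. It respects \eqref{eq:decomposition} and factors through the reduction modulo $\BH_\nu^{>0}$. The general stalk of $\CP_\beta$ is concentrated in degree $-\dim\Coh_\nu$. For $\beta\neq0$ the global cohomology in this degree is $\Hom(\CP_0,\CP_\beta)=0$, so these summands lie in $I_\alpha$. The remaining summand $\widetilde A_\alpha(\nu)$ is a complement of $I_\alpha$, which completes the proof.
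\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $\beta$ of rank $i$ we have
$$n(\nu,\beta)=(g-1)i^2+\chi(\nu,\beta),\qquad n(\nu,\nu-\tau\beta)=(g-1)i^2-\chi(\nu,\beta).$$
In case a) the second number is negative, so the general stalk of $K_{\nu-\tau\beta}$ is zero. As $\Eu_\beta$ is induced by $f:K_{\nu-\tau\beta}\to K_\beta$, its image lies in $I_\beta$. The spaces in b) and c) also lie in $I_\beta$.

By Theorem \ref{thm:B}, it remains to show that each $G_\beta(\nu)$ with $\beta\neq0$ is contained in the span of the listed spaces. In case a) this is \eqref{eq:GinEu}. Otherwise we use that $G_\beta(\nu)\subseteq I_\beta$ lies in degrees $j>n(\nu,\beta)$. The degrees $j>2n(\nu,\beta)$ are covered by b). Any other degree forces $n(\nu,\beta)>0$, and is covered by c).

Since $N>0$, only finitely many dominant $\beta$ satisfy the inequality in c). For these $n(\nu,\beta)\leq2(g-1)i^2$, so the range of $j$ is empty when $g\leq1$.
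\end{proof}

\begin{example}\label{ex:necessary}
Let $g\geq2$, $\nu=(2,-g)$ and $\alpha=(1,0)$, so that $n(\nu,\alpha)=1$. By \eqref{eq:PH} we have $\dim\BH_\alpha^2=2+\binom{2g}2$, while $\dim A^2_\alpha(\nu)\leq1$ by duality. So $\dim I_\alpha^2\geq7$. In type $\alpha$ itself, a) and b) give nothing in degree $2$. The products $x\star\Eu_{(0,l)}(y)$, and the products $x\star y$ with $y\in\BH_{(1,-l)}$, have degree $\deg x+\deg y+2l$. For $l\geq1$ they span at most two dimensions of $\BH_\alpha^2$. Hence the relations in c) are needed.
\end{example}

\subsection{Poincar\'e polynomials}\label{sec:poincare}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The identity follows from Theorem \ref{thm:B}. Write $a^j(\nu,\alpha)=\dim A^j_\alpha(\nu)$ and $c^j(\nu,\alpha)=\dim G^j_\alpha(\nu)$, with $c^j=0$ if $\alpha$ is not dominant. For $\alpha=0$ both spaces are $\BQ$. For $\alpha=(r,d)>0$ with $r<N$, the identity reads
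\begin{equation}\label{eq:recursion}
a^j(\nu,\alpha)+c^j(\nu,\alpha)=\dim\BH_\alpha^j-\sum_{\substack{0<\beta<\alpha\\ \beta\ \mathrm{dominant}}}\ \sum_{u+v=j+2\chi(\alpha-\beta,\beta)}a^u(\nu_\beta,\alpha-\beta)\,c^v(\nu,\beta).
\end{equation}
Put $n=n(\nu,\alpha)$. If $j\leq n$, then $c^j(\nu,\alpha)=0$. If $j>n$, then $a^j(\nu,\alpha)=a^{2n-j}(\nu,\alpha)$ with $2n-j<j$. So \eqref{eq:recursion} determines both numbers once the sum and the values in smaller degrees are known.

For $r=0$ we use induction on $d$ and then on $j$. For $r>0$ we use induction on $r$ and then on $j$, for all $\nu$ and $d$ at once. By Theorem \ref{thm:B}, we need only the terms with
$$\max\big(0,2\chi(\nu,\beta)\big)\leq v\leq j+2\chi(\alpha-\beta,\beta).$$
For a fixed rank of $\beta$, the numbers $\chi(\nu,\beta)$ and $\chi(\alpha-\beta,\beta)$ are affine functions of $\deg\beta$ with slopes $N$ and $r$. As $0<r<N$, this leaves finitely many terms. There are three cases.
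\begin{enumerate}
\item[(i)] If $0<\rk\beta<r$, then both factors concern smaller ranks.
\item[(ii)] If $\beta=(0,l)$, then the second factor concerns rank zero, and $u\leq j-2(N-r)l<j$.
\item[(iii)] If $\alpha-\beta=(0,l)$, then the first factor concerns rank zero, and $v\leq j-2rl<j$.
\end{enumerate}
So every factor is known by induction or by Remark \ref{rem:trivial}.
\end{proof}

\begin{example}
Let $N\geq2$, $\rk\alpha=N-1$ and $n=n(\nu,\alpha)\geq0$. By Remark \ref{rem:trivial}, the types $\beta$ of positive rank contribute only in degrees above $n$. For $\beta=(0,l)$, the punctual formula $\sum_dP(A_{(0,d)}(\nu))t^d=\prod_{i=0}^{N-1}\zeta(z^{2i}t)$ of \cite{JL} gives $P(G_\beta(\nu))=z^{2Nl}P(\BH_\beta)$. Hence
$$P(\BH_\alpha)\equiv\sum_{\beta=(0,l)}z^{2l}P(\BH_\beta)\,P\big(A_{\alpha-\beta}(\nu_\beta)\big)\pmod{z^{n+1}}.$$
The rings on the right are of the same kind, with virtual dimension $n+(N-2)l\geq n$. By \eqref{eq:PH} and induction on the degree, $P(A_\alpha(\nu))\equiv(1+z)^{2g}/(1-z^2)$ modulo $z^{n+1}$. By duality and Macdonald's formula \cite{Mac}, the virtual homology has the Betti numbers of the symmetric product $C^{(n)}$.
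\end{example}

\subsection{Ordinary homology and rationality}\label{sec:full}

We begin with a count over finite fields. The proof imposes full rank conditions at two points, one on each side of Serre duality. This is a familiar device for the zeta integrals of \cite{GJ}.

\begin{lemma}\label{lem:count}
Let $C$ be a smooth projective geometrically connected curve over $\mathbb F_q$ with two distinct rational points $x,y$. Let $V$ be a vector bundle of type $\nu$ with $V(m)$ globally generated, and let $s=N-r>0$. Then the coefficient of $t^d$ in
$$\prod_{i=0}^{s-1}(1-q^it)(1-q^{N-i}t)\cdot\sum_{k}\#\Quot_{(r,k)}(V)(\mathbb F_q)\,t^k$$
vanishes for all $d$ above a bound which depends only on $g$, $\nu$ and $m\deg\CO(1)$.
\end{lemma}

\begin{proof}
For a function $\psi$ on isomorphism classes of rank $s$ bundles, define
$$T^+\psi(S)=\sum_{S\subseteq S'\subseteq S(x)}(-1)^lq^{\binom l2}\psi(S'),\qquad T^-\psi(S)=\sum_{S(-y)\subseteq S'\subseteq S}(-1)^lq^{\binom l2-Nl}\psi(S'),$$
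where $l=|\deg S-\deg S'|$. These operators commute. If $\psi$ has finite support in each degree, put $\Sigma\psi=\sum_S\psi(S)\,t^{\deg V-\deg S}/\#\mathrm{Aut}(S)$. The $q$-binomial theorem gives
$$\Sigma T^+\psi=\prod_{i=0}^{s-1}(1-q^it)\cdot\Sigma\psi,\qquad\Sigma T^-\psi=\prod_{i=0}^{s-1}(1-q^{i-N}t^{-1})\cdot\Sigma\psi .$$
Let $h(S)=\#\Hom(S,V)$, and let $h'(S)$ be the number of injective maps. Up to a monomial, the series in the statement is $\Sigma T^-T^+h'$.

By M\"obius inversion on the lattice of subspaces, both $T^+h(S)$ and $T^+h'(S)$ count the maps $S\to V$ which are injective on the fiber at $x$. So $T^-T^+h'=T^+T^-h$. By Serre duality, $h(S)=q^{\chi(S,V)}\#\Hom(V,S\otimes\omega)$. M\"obius inversion now shows that $q^{-\chi(S,V)}T^-h(S)$ counts the maps $V\to S\otimes\omega$ which are surjective at $y$. Such a map forces $\deg(S\otimes\omega(m))\geq0$. Hence $T^+T^-h(S)=0$ when $\deg(S\otimes\omega(m))<-s$.
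\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Choose a point of $B$ which represents $V$, and take costalks in \eqref{eq:decomposition}. The costalk of $K_\alpha$ is $H_*(\Quot_\alpha(V))$. By base change, $e_x$ acts on costalks by virtual pullback to the nested Quot scheme, cap product with $x$ and pushforward. This is the creation action of \cite{JL}. So part 1) holds with $M_\beta(V)$ the costalk of $\CP_\beta$. Almost all of these spaces vanish by Theorem \ref{thm:decomposition}.

We next prove part 2) for the virtual homology. For $r=N$ the series is a finite sum, so let $r<N$. Fix $d$ above the bound of Lemma \ref{lem:count}, and write $D_{N,r}(t)=\sum_{k,l}D_{kl}\,t^kz^{2l}$. Choose a dense open subset $B^\circ\subseteq B$ over which the sheaves are locally free and the finitely many maps $p_k:Y_{(r,d-k)}\to B$ are smooth. Spread out these data, together with two points of $C$, to a normal connected scheme of finite type over $\BZ[1/\ell]$. Lemma \ref{lem:count}, the trace formula and the Chebotarev density theorem \cite{Se} give
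$$\sum_{j,k,l}(-1)^jD_{kl}\,\big[\mathrm R^jp_{k*}\BQ_\ell(-l)\big]=0$$
in the Grothendieck group of lisse sheaves. The term $(j,k,l)$ is pure of weight $j+2l$ \cite{D2}, so the identity holds in each weight separately. Restrict it to $B^\circ$ and take the multiplicity of the trivial representation. By \eqref{eq:invariants} and semisimplicity, we get $\sum_{k,l}D_{kl}z^{2l}P(A_{(r,d-k)}(\nu))=0$. This holds for all large $d$, and the Quot schemes are empty for very negative $d$. So the claim follows.

Finally, part 1) and Poincar\'e duality for the rings $A$ give
$$P\big(H_*(\Quot_\alpha(V))\big)=\sum_\beta z^{-2\chi(\alpha-\beta,\beta)}\,P(M_\beta(V))\,P\big(A_{\alpha-\beta}(\nu_\beta)\big).$$
Let $\alpha=(r,d)$ and $\rk\beta=i$. The term of $\beta$ vanishes unless $i\leq\min(r,N-r)$, and its exponent of $z$ is $2id$ plus a constant. By the virtual case, its generating series becomes a Laurent polynomial after multiplication by $D_{N-2i,r-i}(z^{2i}t)$. This polynomial divides $D_{N,r}(t)$. Since only finitely many $\beta$ contribute, the proof is complete.
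\end{proof}

\end{document}
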